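# Direct recovery of the density of a particle from a single coherent diffraction pattern of a disordered system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation methods for many-particle x-ray scattering treat the interference between particles as noise. They average many patterns and leave the phases of the particle to iterative retrieval. Here we show that the interference contains these phases. Intensity correlations on closed triangles of momentum transfers measure the square of the rotationally averaged bispectrum of one particle, with an error bound that does not grow with the number of particles at fixed coverage. This gives a non-iterative reconstruction of the density in a two-dimensional (2D) system, for every particle whose longest chord is unique up to rotational symmetry. We prove that it converges for exact coherent scattering with photon noise. For a large dilute sample one pattern is enough. At higher dilution one pattern determines every 2D particle, and also generic three-dimensional (3D) particles in free orientations.

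## 1. Introduction

It has been known since the work of Kam [1, 2] that intensity fluctuations in scattering from many identical particles carry information on the structure of one particle. For a 2D system, the two-point cross-correlation function (CCF) fixes each angular harmonic of the single-particle intensity up to a phase [3, 4]. Kurta *et al* [5] obtained these phases from the three-point CCF, and so recovered the intensity without iteration.

Three restrictions remain in that approach. First, the density has to be found by iterative phase retrieval, which cannot distinguish homometric particles, that is, different particles with the same intensity. Second, the formulas are derived for an incoherent sum of intensities, and coherent scattering is treated by simulation only. Third, many patterns are needed. The simulations in [5] use $10^5$ patterns of ten particles, and its authors advise keeping the particle number below a few dozen. The signal-to-noise ratio of the two-point CCF saturates as particles are added [11], but that of the three-point CCF deteriorates.

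Later work reached 3D structures by iterative phasing [6], by fitting higher correlations [7, 8] and by Bayesian inference [9]. Provable inversion of moments is being developed for the related problem of electron microscopy [10]. The x-ray methods in this list use only the intensities of individual particles. They therefore cannot resolve the homometric ambiguity.

In this paper we remove the three restrictions by using the interference terms as the signal. Several ingredients have precedents. Triple products of intensities give phase information on one fixed object in crystallography [12], laser speckle [13] and incoherent diffractive imaging [14]. The rotationally averaged bispectrum is the basic invariant in multi-target detection [15, 16], where it is computed from an image, so that the Fourier phases are already available. Extreme points of an object serve as references in phase retrieval [17] and in reconstruction from distances [18]. To our knowledge, the new results are the measurement of this invariant from the intensities of a disordered system with an error bound uniform in the particle number (Theorem 1), and the reconstructions that follow from it (Theorems 2 and 3).

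## 2. Basic equations

We consider kinematical scattering in transmission geometry. The particle is a non-negative density $\rho$ of unit mass, with point masses allowed. It is supported in the unit disc, so the unit of length is a known bound on its radius. Its form factor and intensity are

$$F(\mathbf q)=\int e^{i\mathbf q\cdot\mathbf x}\rho(d\mathbf x),\qquad I(\mathbf q)=|F(\mathbf q)|^2 .$$

The number of particles in a sample is Poisson distributed with mean $N$. Their positions $\mathbf r_j$ are independent and uniform in a square of side $L$. Their orientations $R_j$, with angles $\psi_j$, are independent and uniform. We keep the full coherent amplitude

$$\mathcal A(\mathbf q)=\sum_j F(R_j\mathbf q)\,e^{i\mathbf q\cdot\mathbf r_j}. \tag{1}$$

The detector samples the lattice $(2\pi/L)\mathbb Z^2$, which has one point per speckle. We write

$$K=(L/2\pi)^2,\qquad \eta=N/K .$$

Thus $K$ is the number of pixels per unit area of $\mathbf q$-space, and $\eta$ is proportional to the coverage of the sample. Given the sample, the photon counts are independent Poisson variables with means $\lambda|\mathcal A(\mathbf q)|^2$. The count divided by $\lambda$ is denoted by $\mathcal I(\mathbf q)$. We take $N$ and $\lambda$ as known, and assume throughout that

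$$N\ge1,\qquad \eta\le\eta_0,\qquad \lambda N\ge\nu_0>0,$$

with arbitrary fixed constants $\eta_0$ and $\nu_0$. The last condition bounds the photon count per speckle from below. Averages over $M$ independent patterns are written $\langle\dots\rangle_M$, averages over an orientation $\langle\dots\rangle_R$, and expectations $\mathrm E$.

Equation (1) also describes a 3D particle in the unit ball when the Ewald sphere is flat. In that case $R_j$ is uniform in $SO(3)$, while $\mathbf q$ and $\mathbf r_j$ lie in the plane normal to the beam.

We call $(\mathbf q_1,\dots,\mathbf q_k)$, $k\ge3$, a *closed polygon* if $\sum_a\mathbf q_a=0$. It is *non-degenerate* if no other relation $\sum_a\epsilon_a\mathbf q_a=0$ holds with $\epsilon_a\in\{0,\pm1\}$, apart from the trivial one and the overall change of sign. Such polygons are open and dense among closed polygons. Define

$$T_k(\mathbf q_1,\dots,\mathbf q_k)=\big\langle F(R\mathbf q_1)\cdots F(R\mathbf q_k)\big\rangle_R . \tag{2}$$

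This function is real, because a half turn about the beam conjugates every factor.

The mechanism is the following. In the product $\prod_a\mathcal A(\mathbf q_a)\mathcal A(-\mathbf q_a)$, take all the factors $\mathcal A(\mathbf q_a)$ from one particle and all the factors $\mathcal A(-\mathbf q_a)$ from another. On a closed polygon both positions cancel. These terms contribute $N^2T_k^2$ to the mean, and they depend on the phases of $F$.

The remaining terms of the mean vary slowly from pixel to pixel. We suppress them by a second difference,

$$Y(\mathbf q)=\mathcal I(\mathbf q)-\tfrac12\big[\mathcal I(\mathbf q+\mathbf h)+\mathcal I(\mathbf q-\mathbf h)\big],\qquad \mathbf h=(2\pi/L,0).$$

Let $w$ be a smooth function with compact support in the set of non-degenerate closed polygons. We define the *closure correlation*

$$S_k[w]=\frac1{\gamma_kN^2K^{k-1}}\sum_{\mathbf q_1+\dots+\mathbf q_k=0}w(\mathbf q_1,\dots,\mathbf q_k)\prod_{a=1}^kY(\mathbf q_a), \tag{3}$$

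where $\gamma_k$ is the mean of $(1-\cos\theta)^k$ over $\theta$. In particular $\gamma_3=5/2$.

We also need the angular harmonics of the pattern. For a smooth function $f$ put

$$Z[f]=K^{-1}\sum_{\mathbf q}f(\mathbf q)\mathcal I(\mathbf q),\qquad I[f]=\int fI\,d\mathbf q .$$

As in [5], the $n$-th harmonic is multiplied by the random phasor sum $\mathbf A_n=\sum_je^{-in\psi_j}$. We set $\Gamma_n=\langle|\mathbf A_n|^2\rangle_M/N$, which has mean one for $n\neq0$.

**Theorem 1.** *(a) For 2D and 3D particles and all sufficiently large $L$,*

$$\mathrm E\Big|\langle S_k[w]\rangle_M-\int wT_k^2\,d\mathbf q_1\cdots d\mathbf q_{k-1}\Big|^2\le C\Big\{\frac1{L^2}+\frac1{NM}+\frac{\eta^2(1+N\eta)^{k-3}}{M}\Big\}. \tag{4}$$

*(b) For 2D particles, let $f$ and $g$ be smooth functions with the same angular dependence $e^{in\varphi}$, $n\ne0$. Let them be supported in disjoint compact annuli centred at, and not containing, the origin. Then*

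$$\mathrm E\Big|N^{-1}\langle Z[f]Z[g]^*\rangle_M-\Gamma_nI[f]I[g]^*\Big|^2\le C\Big\{\frac1{L^2}+\frac{\eta^{1/2}}M\Big\}. \tag{5}$$

*The constants and the lower bound on $L$ depend only on $k$, the test functions, $\eta_0$ and $\nu_0$.*

The proof is given in the Appendix. For triangles, the right-hand side of (4) does not grow with $N$ at fixed coverage. Both (5) and the case $k=3$ of (4) become small for $M=1$ when the sample is large and dilute.

## 3. Recovery of the projected electron density of a single particle

Let $D>0$ be the largest distance between two points of the support of $\rho$. We call a pair of such points at distance $D$ a *diameter*. The particle is *admissible* if any two diameters are carried into each other by a rotation, about some point, that leaves $\rho$ unchanged.

Every particle with only one diameter is admissible. So are almost all clusters of equal spheres, and so is the pentagonal cluster of [5].

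We identify the plane with $\mathbb C$ and place the particle so that one diameter has end points $\pm D/2$. This fixes its position up to a half turn, which exchanges $F$ and $F^*$.

**Theorem 2.** *Fix any open annulus on the detector, centred on the beam. The non-iterative construction given below uses only the counts in this annulus and does not depend on $\rho$. For every admissible particle and every $Q$, its output $\hat F$ satisfies*

$$\min\Big\{\sup_{|\mathbf q|\le Q}|\hat F-F|,\ \sup_{|\mathbf q|\le Q}|\hat F-F^*|\Big\}\to0\quad\text{in probability}$$

*as*

$$\Delta=\frac1L+\frac1{NM}+\frac\eta M\to0. \tag{6}$$

A Fourier transform of $\hat F$ then gives the density at any fixed resolution. Two cases of (6) are of interest. At fixed coverage, the number of patterns needed for a given accuracy is bounded independently of $N$. If $N\to\infty$ and $\eta\to0$, at any relative rate, $M=1$ suffices.

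We first describe the four steps of the construction for exact data, and then account for the noise.

**(i) Moments of triangles.** Let $x,x',x''$ be independent points with distribution $\rho$, and put

$$y=x-x',\qquad z=x''-\tfrac12(x+x').$$

Both have modulus at most 2. We use the moments

$$\mu_{jl}=\mathrm E\,x^j\bar x^l,\qquad p_{jl}=\mathrm E\,y^j\bar y^l,\qquad b(j',l';j,l)=\mathrm E\,y^{j'}\bar y^{l'}z^j\bar z^l\quad(j'+j=l'+l).$$

Up to known factors, $\mu_{jl}$ and $p_{jl}$ are the Taylor coefficients of $F$ and $I$ at the origin. Similarly, the numbers $b$ are the Taylor coefficients of

$$T_3(\mathbf p-\tfrac12\mathbf q,\,-\mathbf p-\tfrac12\mathbf q,\,\mathbf q)=\big\langle \mathrm E\,e^{iR\mathbf p\cdot y+iR\mathbf q\cdot z}\big\rangle_R .$$

Note that $p_{ll}=b(l,l;0,0)$.

Each of the functions $I$ and $T_3^2$ is the Fourier transform $G(\mathbf k)$ of a probability measure $\nu$ in a fixed ball. The moments of such a measure can be obtained from $G$ on any open set. To see this, take a smooth bump $\chi_\varepsilon$ of unit integral and width $\varepsilon$ at a point $\mathbf k_0$ of the set. Take also a Taylor polynomial $\Pi$ of $\mathbf x^\alpha e^{-i\mathbf k_0\cdot\mathbf x}$, and put $w=\Pi(i\partial)\chi_\varepsilon$. Integration by parts gives

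$$\int wG\,d\mathbf k=\int\Pi(\mathbf x)\Big[\int\chi_\varepsilon(\mathbf k)e^{i\mathbf k\cdot\mathbf x}d\mathbf k\Big]\nu(d\mathbf x). \tag{7}$$

The integrand approximates $\mathbf x^\alpha$ uniformly on the ball, as closely as we wish. The choice of $w$ is independent of $\nu$.

For the monomial $y^j\bar y^l$ we may replace $w$ by its angular component $e^{i(j-l)\varphi}$. This is a weighted average over rotations, and it does not increase the error. Every annulus contains non-degenerate triangles, for example equilateral ones. Hence (3) and (7) give all Taylor coefficients of $T_3^2$.

Next, suppose that $G=H^2$ with $H$ real and entire. Expand both functions in homogeneous polynomials about a point where $G>0$. Then

$$H_0=\sqrt{G_0},\qquad 2H_0H_m=G_m-\sum_{0<i<m}H_iH_{m-i}. \tag{8}$$

This triangular recursion returns the Taylor series of $\pm H$, which converges everywhere. No further choice of sign is needed at the zeros of $H$. Since $T_3(0)=1$, it gives all the moments $b$.

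**(ii) The real part of $F$.** We weight the pair $(x,x')$ by $|y|^{2d}$ and write $\mathrm E_d[\,\cdot\,]=\mathrm E[|y|^{2d}\,\cdot\,]/p_{dd}$.

As $d\to\infty$, this weight concentrates on the diameters. Indeed, outside any neighbourhood of the set of diameters we have $|y|\le D-\varepsilon$ for some $\varepsilon>0$, whereas $|y|>D-\varepsilon/2$ has positive probability. Therefore $\mathrm E_d\Phi\to\Phi_0$ for every bounded function $\Phi(x,x')$ that is continuous for $y\ne0$ and equals $\Phi_0$ on all diameters.

Put $u=y/|y|$. For fixed $(x,x')$, the distribution of $\bar uz$ is a copy of the particle, moved so that this chord is centred on the real axis. If the chord is a diameter, admissibility implies that the copy is $\rho$ or its half turn. For even $n=j-l$, both have the moment $\mu_{jl}$.

We take as $\Phi$ the corresponding moment of the copy, and use $|y|^{2d}\bar u^n=y^{d-n/2}\bar y^{d+n/2}$. The result is

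$$\mu_{jl}=\lim_{d\to\infty}\frac{b(d-n/2,\,d+n/2;\,j,l)}{p_{dd}},\qquad n=j-l\ \text{even}. \tag{9}$$

These are all the Taylor coefficients of $\mathrm{Re}\,F$.

**(iii) The intensity.** The moments $p_{jl}$ vanish for odd $n=j-l$, and they are known from step (i) for $n=0$. For even $n\ne0$, put $e_n=p_{d+n/2,\,d-n/2}$. There are two possibilities.

Either all $p_{jl}$ with $j-l=n$ vanish, or one of them does not. In the second case every symmetry of the particle has a rotation angle $\theta$ with $e^{in\theta}=1$. By admissibility, $u^n=1$ on all diameters. Hence

$$e_n/p_{dd}=\mathrm E_du^n\to1,$$

and, whenever $\Gamma_n>0$,

$$p_{jl}=\lim_{d\to\infty}p_{dd}\,\frac{\Gamma_n\,p_{jl}\,e_n^*}{\Gamma_n\,|e_n|^2}. \tag{10}$$

By (5) and (7), the numerator and the denominator are both measurable. The random factor $\Gamma_n$ cancels between them. This is why the phasor sums do not have to be averaged over many patterns.

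**(iv) The imaginary part of $F$.** We now know

$$(\mathrm{Im}\,F)^2=I-(\mathrm{Re}\,F)^2. \tag{11}$$

If this function vanishes identically, the reconstruction is complete. Otherwise (8) gives $\mathrm{Im}\,F$ up to one overall sign, which corresponds to the half turn.

**Convergence for measured data.** The right-hand sides of (5) and of (4) with $k=3$ are $O(\Delta^{1/2})$, uniformly in $\rho$.

Fix $d$. We first choose sufficiently accurate test functions in (7), using two disjoint parts of the annulus for $f$ and $g$. We then take $\Delta$ sufficiently small. By Markov's inequality, for every $\rho$ the following estimates all have errors below $e^{-d^3}$, with probability at least $1-1/d$:

- the estimates $\hat b$ of the moments $b$ with indices at most $2d$;
- the estimates $U_{jl}$ of $\Gamma_np_{jl}e_n^*$, for $j+l\le d$ and even $n=j-l\ne0$;
- the estimates $W_n$ of $\Gamma_n|e_n|^2$, for the same $n$.

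Here we used that the coefficients produced by (8) with $H_0=1$ are polynomials in finitely many coefficients of $G$. We let $d=d(\Delta)$ tend to infinity so slowly that this statement remains true. The choice is independent of the particle.

For $j+l\le d$ we put $\hat p_{ll}=\hat b(l,l;0,0)$, and likewise for $\hat p_{dd}$. We define $\hat\mu_{jl}$ by the quotient in (9), and set

$$\hat p_{jl}=\hat p_{dd}\,\frac{U_{jl}W_n^*}{|W_n|^2+e^{-d^2}}\qquad(n\ne0\text{ even}). \tag{12}$$

Undefined quotients are set to zero.

For a fixed particle, $p_{dd}$ lies between $e^{-cd}$ and $4^d$ for some constant $c$. Moreover, $1/d\le\Gamma_n\le d$ with probability tending to one. To check this, pass to a subsequence. If $M\to\infty$, then $\Gamma_n\to1$, because its variance is $O(1/M)$. If $M$ is constant, then (6) forces $N\to\infty$. In that case $\mathbf A_n/\sqrt N$ tends to a complex normal variable, and the limit law of $\Gamma_n$ has no atom at zero.

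The errors $e^{-d^3}$ are therefore negligible in (9), and $\hat\mu_{jl}\to\mu_{jl}$ in probability. If harmonic $n$ does not vanish, both these errors and the term $e^{-d^2}$ are negligible in (12), and (10) gives $\hat p_{jl}\to p_{jl}$. If it vanishes, then $|U_{jl}|,|W_n|\le e^{-d^3}$, and $\hat p_{jl}\to0=p_{jl}$.

We clip each $\hat\mu_{jl}$ and $\hat p_{jl}$ to its a priori bound $2^{j+l}$ in modulus, sum the two Taylor series to order $d$, and take real parts. By dominated convergence, the sums $\hat F_+$ and $\hat I$ tend in probability to $\mathrm{Re}\,F$ and $I$. The convergence is locally uniform and holds for all derivatives. The same is true of $\hat G=\hat I-\hat F_+^2$, which tends to $(\mathrm{Im}\,F)^2$.

Finally, we apply (8) to $\hat G$ at a point of the unit disc where it is largest. We clip the coefficients according to the bound $|\partial^\alpha\mathrm{Im}\,F|\le2^{|\alpha|}$, sum to order $d$, and call the result $\hat H$. If $\hat G\le0$ on the disc, we take $\hat H=0$. The output is

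$$\hat F=\hat F_++i\,\mathrm{sgn}(\hat H)\sqrt{\max(\hat G,0)}. \tag{13}$$

If $\mathrm{Im}\,F\equiv0$, the last term tends to zero. Otherwise $(\mathrm{Im}\,F)^2$ has a positive maximum on the unit disc, by analyticity. The divisor in (8) then stays away from zero, and each coefficient is estimated consistently, up to a common sign. Dominated convergence shows that $\hat H$ approaches $\pm\mathrm{Im}\,F$ locally uniformly. Thus the sign in (13) is correct wherever $|\mathrm{Im}\,F|$ is not small. This proves Theorem 2.

## 4. Results and discussion

We first compare with the method of [5]. Its three-point CCF is proportional to $\mathbf A_{n_1+n_2}^*\mathbf A_{n_1}\mathbf A_{n_2}$, which has mean $N$. In the expansion of the mean square modulus of this product every term is non-negative, and one term equals $N^3$. The relative variance after $M$ patterns is therefore at least $(N-1)/M$. That estimator needs a number of patterns proportional to $N$, even without interference or photon noise. Condition (6) has no such requirement.

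The interference also provides information that the incoherent sum does not contain at all. Place equal small spheres on a line, at positions proportional to

$$\{0,1,3\}+\{0,10,30\}\qquad\text{or}\qquad\{0,1,3\}+\{0,20,30\}.$$

This is the standard construction of a homometric pair [21]. The two clusters are not congruent. Their intensities are equal, so their incoherent patterns have the same probability law. Each has a single diameter, and Theorem 2 distinguishes them.

Some hypothesis on the particle is necessary if only correlations of bounded order are used. On the unit disc take

$$\rho_\alpha=\pi^{-1}\big[1+\tfrac14\cos s_1\varphi+\tfrac14\cos(s_2\varphi+\alpha)\big],$$

with coprime integers $s_1,s_2>1$. A rotational average of fewer than $s_1+s_2$ form factors does not depend on $\alpha$. By the expansion in the Appendix, neither does any correlation of fewer than $(s_1+s_2)/2$ counts. Yet $\rho_\alpha$ is a rotation of $\rho_0$ only if $\alpha$ is a multiple of $2\pi/s_1$.

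With polygons of all orders, no hypothesis is needed in 2D, and 3D particles become accessible as well. For a centred 3D particle, let $\sigma_{\mathbf u}$ be its projection on the axis with unit vector $\mathbf u$, and let $m_r(\mathbf u)$ be the $r$-th moment of $\sigma_{\mathbf u}$. We call the particle *generic* if

- $m_2$ is largest only at one pair $\pm\mathbf u_0$;
- $m_3(\mathbf u_0)\ne0$;
- the gradients of $m_3$ and $m_4$ on the sphere are linearly independent at $\mathbf u_0$.

These conditions hold for an open dense set of values of the moments up to order four.

**Theorem 3.** *Consider a sequence of experiments with $L\to\infty$, $NM\to\infty$ and $\eta^2(1+N\eta)^k/M\to0$ for every $k$. For example, take $M=1$ and $N\to\infty$ with $N\eta$ bounded. Then there is an estimator, independent of $\rho$, that converges weakly, in probability,*

*(a) to every 2D particle, up to rotation and translation;*

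*(b) to every generic 3D particle, up to rotation, reflection and translation.*

*Proof.* By (4), (7) and (8), each Taylor coefficient of each $T_k$ can be estimated consistently. These coefficients are the moments of the differences of $k$ independent points, drawn from the same randomly rotated and projected particle.

A central moment of a distribution is the mean of a product of coordinates of differences $x_0-x_i$ of independent points. A product of central moments is a mean of the same kind, with more points. Hence the $T_k$ determine all joint moments of the central moments of the random projection. These variables are bounded, so the law of the centred projection is determined. The support of this law is the set of all centred projections. In 2D this is the set of rotations of the centred particle, which gives uniqueness in case (a).

In 3D we use common lines [19]; identifiability from random projections is also studied in [20]. The set of projections determines the set of triples $(\sigma_{\mathbf u},\sigma_{\mathbf v},\mathbf u\cdot\mathbf v)$.

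Let $\Omega$ be a sufficiently small open cap around $\mathbf u_0$, and suppose that $\sigma_{\mathbf v}=\sigma_{\mathbf u}$ with $\mathbf u\in\Omega$. The value of $m_2$ places $\mathbf v$ near $\pm\mathbf u_0$. The sign of $m_3$ selects $+\mathbf u_0$. The inverse function theorem for $(m_3,m_4)$ then gives $\mathbf v=\mathbf u$.

Now let $\rho'$ be any centred particle with the same set of triples, and with axial projections $\sigma'_{\mathbf v}$. Whenever $\sigma'_{\mathbf v}=\sigma_{\mathbf u}$ with $\mathbf u\in\Omega$, assign $\mathbf u$ to $\mathbf v$. This map is well defined and onto $\Omega$. It preserves scalar products, because the triples agree and each $\sigma_{\mathbf u}$, $\mathbf u\in\Omega$, occurs for only one direction of $\rho$. It is therefore the restriction of an orthogonal map $O$.

Thus $\sigma'_{\mathbf v}=\sigma_{O\mathbf v}$ on an open cap. All moments of both sides are polynomials in $\mathbf v$, so equality holds on the whole sphere. Hence $\rho'$ is an orthogonal image of $\rho$, which gives uniqueness in case (b).

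To obtain the estimator, list the Taylor coefficients as $\tau_1,\tau_2,\dots$, with consistent estimates $\hat\tau_i$. Minimize

$$\sum_i2^{-i}\min\big(1,|\tau_i(\rho')-\hat\tau_i|\big)$$

over probability measures $\rho'$ in the unit disc or ball. This set is weakly compact, and each $\tau_i$ is continuous on it. At the true particle the sum tends to zero in probability, so it does so at the minimizer too. Compactness and uniqueness give the stated convergence. ∎

The results have limitations.

- The positions are independent, so excluded volume and interactions are neglected.
- The speckles must be resolved. For the geometry simulated in [5], our lattice step would be 60 µm on the detector, compared with the 80 µm pixels used there.
- At fixed fluence, $\lambda N$ is proportional to $\eta$. Fixed fluence therefore suffices at fixed coverage, but our single-pattern limit assumes a fluence growing as $1/\eta$.
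- Theorem 2 uses positivity and admissibility, which [5] does not need to recover the intensity. The estimator of Theorem 3 is a fit and is not explicit.
- Theorem 1 gives explicit rates for the correlations, but we give no rate for the density. The extrapolation (7) is ill-conditioned, and the speed of the limit (9) depends on the shape of the particle. The methods have not been tested numerically.

## 5. Conclusions

Interference between identical disordered particles carries the phases of the single-particle form factor. Correlations on closed triangles extract them, and give the density of an admissible 2D particle through explicit formulas, including for homometric particles. The number of patterns required does not grow with the number of particles at fixed coverage, and it falls to one for a large dilute sample. Higher closure correlations extend the single-pattern result to all 2D particles and to generic freely oriented 3D particles. Extension to interacting particles and a well-conditioned numerical inversion remain open.

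## Appendix

Here we prove Theorem 1. Constants are uniform in the sense stated there.

**Diagrams.** Consider the mean of a product of $m$ factors $\mathcal I(\mathbf q_a)$. By the formula for Poisson moments, the average over photon noise is a sum over all ways of merging factors that lie on the same pixel. A group of $r$ merged factors contributes $\lambda^{1-r}\mathcal A(\mathbf q)\mathcal A(-\mathbf q)$. We draw each group, including an unmerged factor with $r=1$, as an edge whose ends are the two amplitudes.

Next we expand the amplitudes by (1), and join into a vertex the ends that belong to the same particle. For a Poisson sample, the mean of a sum over $V$ distinct particles is $N^V$ times the mean over $V$ independent particles.

All momenta lie on the lattice. The average over a position is therefore one if the momenta at that vertex sum to zero, and zero otherwise. The average over an orientation is a function of the form (2). Each of its derivatives is bounded uniformly in $\rho$.

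For a diagram with $E$ edges, $V$ vertices and $c$ connected components, put

$$V_*=V+m-E .$$

Since $1/\lambda\le N/\nu_0$, the weight of the diagram is at most $CN^{V_*}$. Momentum conservation restricts each Cartesian component of the edge momenta to the cycle space of the graph, which has dimension

$$E-V+c=m-V_*+c. \tag{A.1}$$

If $t$ independent planar momenta remain free in a bounded region, there are $O(K^t)$ lattice configurations.

No edge will carry zero momentum in what follows. We then have the following property.

(P) *A component without an unmerged loop contains at least two factors and contributes at least 2 to $V_*$.*

Indeed, if the component has several vertices, it has at least two edges, since a single edge would carry zero momentum. If it has one vertex, it contains a merged loop.

**Mean of $S_k$.** We write each $Y(\mathbf q_a)$ as a sum over shifts $t_a\mathbf h$, with $t_a\in\{0,\pm1\}$. On the support of $w$, all the sums $\sum\epsilon_a\mathbf q_a$ excluded by non-degeneracy are bounded away from zero. For large $L$ this remains true after the shifts. The $k$ pixels are then distinct and non-zero, and only two kinds of diagram occur.

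In the first kind, one vertex holds all the ends with momenta $\mathbf q_a+t_a\mathbf h$, and a second vertex holds the opposite ends. This requires $\sum_at_a=0$. The coefficients of these shifts sum to $\gamma_k$, so the contribution is $\gamma_kN^2[T_k^2+O(1/L)]$.

In the second kind, every edge is a loop. The momentum of an unmerged loop cancels at its vertex, so its shift enters no constraint. Summing over this shift takes a second difference of a smooth function. Consequently *each unmerged loop gains a factor $O(1/K)$*. These diagrams contribute $O(N^kK^{-k})$, which is $O(N^2K^{-2})$.

Replacing the lattice sum by an integral gives

$$\mathrm E\,S_k[w]=\int wT_k^2+O(1/L). \tag{A.2}$$

**Variance of $S_k$.** We may take $w$ real. The square of (3) involves two polygons and $m=2k$ factors. The diagrams in which no component contains factors of both polygons sum exactly to $(\mathrm E\,S_k)^2$. It remains to bound each of the finitely many other diagrams, divided by $N^4K^{2k-2}$.

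There are $O(K^{2k-2})$ pairs of polygons. A diagram with $V_*\le3$ therefore contributes $O(1/N)$.

Now let $V_*\ge4$. The two closure conditions are affine constraints on the edge momenta. Let $s\in\{0,1,2\}$ be the rank of their linear parts on the cycle space, and let $\ell$ be the number of unmerged loops. By (A.1), the contribution is at most

$$CN^{V_*-4}K^{(2k-V_*+c-s)-\ell-(2k-2)}=C\eta^{V_*-4}K^{c-\ell-s-2}. \tag{A.3}$$

Suppose that $s=0$. Then the sum of the momenta of the first polygon vanishes on the whole cycle space. This space is a direct sum over components, so the partial sum within each component vanishes too. By non-degeneracy, each component contains either all or none of the factors of the first polygon. The same holds for the second polygon. Since some component meets both, $c=1$, and (A.3) is $O(1/K)$.

Suppose that $s\ge1$. Let $c'$ be the number of components without an unmerged loop. Then $c-\ell\le c'$, and (P) gives $c'\le k$ and $V_*\ge2c'$. If $c'\le2$, (A.3) is again $O(1/K)$. If $c'\ge3$, it is at most

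$$C\eta^{2c'-4}K^{c'-3}=C\eta^2(N\eta)^{c'-3}\le C\eta^2(1+N\eta)^{k-3}.$$

Since $1/K\le\eta_0/N$, the variance is at most $C[N^{-1}+\eta^2(1+N\eta)^{k-3}]$. Averaging over independent patterns divides it by $M$. Together with (A.2), this proves (4).

**Angular harmonics.** Put $X(\mathbf q)=\mathcal I(\mathbf q)-\sum_jI(R_j\mathbf q)$. Since $\int f(\mathbf q)I(R_j\mathbf q)\,d\mathbf q=e^{-in\psi_j}I[f]$, we have

$$Z[f]=\mathbf A_nI[f]+\zeta_f+\xi_f,\qquad \xi_f=K^{-1}\sum_{\mathbf q}f(\mathbf q)X(\mathbf q).$$

Here $\zeta_f$ is the error of the lattice quadrature. The integrands are smooth and compactly supported, so this error is $O(1/K)$ per particle. Hence $\mathrm E|\zeta_f|^4\le C\eta^4$. The cumulants of $\mathbf A_n$ are $O(N)$ and its mean is zero, so $\mathrm E|\mathbf A_n|^4\le CN^2$.

In a product of factors $X$, the subtraction removes exactly the diagrams with an unmerged loop. For four factors, (P) then gives $c\le2$ and $V_*\ge2c$. By (A.1), each diagram contributes to $\mathrm E|\xi_f|^4$ at most

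$$CK^{-4}N^{V_*}K^{4-V_*+c}=C\eta^{V_*}K^c\le C(N\eta)^c\le CN^2\eta .$$

The same bounds hold for $g$. By the Cauchy–Schwarz inequality, the single-pattern error

$$\mathcal E=N^{-1}\big(Z[f]Z[g]^*-|\mathbf A_n|^2I[f]I[g]^*\big)$$

satisfies $\mathrm E|\mathcal E|^2\le C\eta^{1/2}$.

To bound its mean, condition on the number and orientations of the particles. Then $X(\mathbf q)$ has mean zero for $\mathbf q\ne0$, and $X(\mathbf q)X(\mathbf q')$ has mean zero unless $\mathbf q'=\pm\mathbf q$. The annuli are disjoint, so all terms containing $\xi_f$ or $\xi_g$ drop out of $\mathrm E\,\mathcal E$. The remaining terms give

$$|\mathrm E\,\mathcal E|\le C(\sqrt N\,\eta+\eta^2)/N\le C/L .$$

Averaging over $M$ patterns proves (5).
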